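\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cK}{{\mathcal K}}

\begin{document}

\title{Convergence and divergence of the expansion of the\\
Bergman kernel for weakly pseudoconvex domains in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Kamimoto's expansion of the Bergman kernel of a weakly
pseudoconvex tube domain of finite type in $\C^2$ converges when the
boundary is real analytic. After one real blowing-up the kernel has
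Fefferman's form with real analytic coefficients, with no restriction
on the approach region. This property characterizes real analytic
boundaries. Outside the class of tubes the result fails: every such
tube has arbitrarily small rigid perturbations, real analytic at the
given point, whose expansions diverge. We determine the homogeneous
models all of whose rigid real analytic perturbations have convergent
expansions, and we give bounded real algebraic counterexamples. The
Szeg\H{o} kernel is treated as well.
\end{abstract}

\section{Introduction}

This paper is concerned with the convergence of the asymptotic
expansion of the Bergman kernel at a weakly pseudoconvex point of a
real analytic boundary in $\C^2$.

For a domain $\Omega\subset\C^n$, the Bergman kernel $K(z,w)$ is the
reproducing kernel of the space of square integrable holomorphic
functions. We study $K(z)=K(z,z)$ near $\partial\Omega$.

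Let $\Omega=\{\rho>0\}$ be smoothly bounded and strictly pseudoconvex.
L.~H\"ormander \cite{hor} found the leading term of $K$.
C.~Fefferman \cite{fef} and L.~Boutet de Monvel and J.~Sj\"ostrand
\cite{bos} proved that
\begin{equation}\label{fef}
K=\varphi\rho^{-n-1}+\psi\log\rho,\qquad
\varphi,\psi\in C^\infty(\overline\Omega).
\end{equation}
M.~Kashiwara \cite{kas} showed that $\varphi$ and $\psi$ can be taken
real analytic near the boundary if $\rho$ is real analytic. The
expansion is then convergent.

For domains of finite type in $\C^2$, the size of $K$ and its
non-tangential limits were determined in \cite{cat}, \cite{bsy}.
J.~Kamimoto \cite{kam1} introduced a real blowing-up and obtained a
full expansion for a class of tube domains; he treated higher
dimensions in \cite{kam2}. For all smoothly bounded pseudoconvex
domains of finite type in $\C^2$, C.-Y.~Hsiao and N.~Savale \cite{hs}
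obtained an expansion along transversal paths, and Savale and M.~Xiao
\cite{sx} along critically tangent paths. Semiclassical analogues are
in \cite{ms}, \cite{chi}. These are asymptotic statements in the
$C^\infty$ category. They leave open whether Kashiwara's theorem
extends to weakly pseudoconvex points.

We show that it extends to all tube domains of finite type in $\C^2$,
and that it does not extend to general domains, even to bounded convex
real algebraic ones.

The proof of convergence does not estimate the coefficients one by
one. The radial variable $r$ of the blowing-up deforms the domain into
its homogeneous model. Following the idea of J.~Moser \cite{mos}, we
choose coordinates in which the Levi form stays fixed and only the
complex structure moves. A localized kernel is then holomorphic in
$r$. Its failure to be invariant under dilations is a holomorphic
function, and this leads to a linear equation which we solve by power
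series. The resonant terms give the logarithm. At strictly
pseudoconvex points we use the analytic Bergman projection of
\cite{rsv}, \cite{del}, \cite{dhs}.

The divergence comes from zeros of entire functions, as does the
failure of analytic hypoellipticity found by M.~Christ and D.~Geller
\cite{cg}. We pass from a first variation to almost every member of a
family by polynomial inequalities. This device is due to
Yu.~Ilyashenko and R.~P\'erez-Marco in the theory of normal forms (see
\cite{pm}).

The results are stated in Section 2. Section 3 recalls an integral
representation, Section 4 studies the deformation of the model, and
Section 5 gives a localization lemma. Convergence is proved in Section
6 and divergence in Sections 7 and 8. Section 9 deals with the
Szeg\H{o} kernel.

\section{Statement of main results}

Let $m\ge2$ be an integer. Let $f\in C^\infty(\R)$ be convex, with
$f(x)=x^{2m}g(x)$ near $0$, where $g$ is smooth and $g(0)>0$. Put
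$(x,y)=(\im z_1,\im z_2)$ and $\Omega_f=\{y>f(x)\}\subset\C^2$. We
write Kamimoto's blowing-up in the form
\[
\xi=y^{\frac1{2m}},\qquad t=\frac{x\,g(x)^{\frac1{2m}}}{\xi},\qquad
\tau=1-t^{2m}=1-\frac{f(x)}y .
\]
The part of $\{y>f(x)\}$ near the origin corresponds to $|t|<1$ and
small $\xi>0$. The strictly pseudoconvex boundary points correspond to
$t=\pm1$.

\begin{thm}\label{T1}
If $f$ is real analytic at $0$, then at all points of $\Omega_f$ near
the origin
\begin{equation}\label{main}
K=\frac{\Phi(t,\xi)}{\xi^{4m+2}}+\tilde\Phi(x,y)\log\xi ,
\end{equation}
where the following hold.
\begin{itemize}
\item[\rm(a)] $\tilde\Phi$ is real analytic near $(0,0)$.
\item[\rm(b)] $\Phi(t,\xi)=\sum_{\mu=0}^\infty c_\mu(t)\xi^\mu$, where
the $c_\mu$ are real analytic on $(-1,1)$, $c_0>0$, and
$|c_\mu(t)|\le C^{\mu+1}\tau^{-3}$.
\item[\rm(c)] Near $(t,\xi)=(\pm1,0)$ we have
$\Phi=\varphi_\pm\tau^{-3}+\psi_\pm\log\tau$, where
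$\varphi_\pm,\psi_\pm$ are real analytic in a full neighborhood of
$(\pm1,0)$.
\end{itemize}
Conversely, if \eqref{main} holds with {\rm(a)} and {\rm(c)}, then $f$
is real analytic at $0$.
\end{thm}

Let us compare this with \cite[Theorem 2.1]{kam1}. There $f$ is only
smooth, but $xg'(x)\le0$ is assumed. The series is asymptotic on a
region $\tau>\alpha\xi$, and the coefficient of $\xi^\mu$ may have a
pole of order $3+\mu$ at $\tau=0$. In Theorem \ref{T1} there is no
sign condition and all poles have order at most $3$. The series for
$\tau^3\Phi$ converges uniformly up to the boundary, and \eqref{main}
has no remainder.

To see how far convergence persists, we consider rigid domains. Write
$z=z_1=s+ix$ and assume that
\begin{equation}\label{F}
\begin{cases}
F\in C^\infty(\C)\text{ is subharmonic, and real analytic at }0,\\
F=P+O(|z|^{2m+1}),
\end{cases}
\end{equation}
where the \emph{model} $P$ is a homogeneous polynomial of degree $2m$
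with $\Delta P\not\equiv0$. Let $K(z,y)$ be the Bergman kernel of
$\Omega_F=\{y>F(z)\}$. The blowing-up is now $(z,y)=(rZ,r^{2m}Y)$, and
we put
\[
F_r(Z)=r^{-2m}F(rZ),\quad F_0=P,\quad \delta=Y-F_r(Z),\quad
K_r(Z,Y)=r^{4m+2}K(rZ,r^{2m}Y).
\]
Thus $K_r$ is the Bergman kernel of $\Omega_{F_r}$. One proof covers
the following two cases:
\[
\text{(T)}\ \ F(z)=f(x);\qquad\qquad
\text{(N)}\ \ \Delta P>0\text{ on }\C\setminus\{0\}.
\]

\begin{thm}\label{T2}
Assume \eqref{F}, and {\rm(T)} or {\rm(N)}. There is a function
$\tilde\Phi(z,y)$, real analytic near the origin, such that
\[
\Phi(Z,Y,r)=K_r(Z,Y)-r^{4m+2}\tilde\Phi(rZ,r^{2m}Y)\log r
\]
has the following properties.
\begin{itemize}
\item[\rm(i)] If $Y_0>P(Z_0)$, then $\Phi$ extends real analytically
near $(Z_0,Y_0,0)$, and $\Phi(\cdot,\cdot,0)$ is the Bergman kernel of
$\Omega_P$.
\item[\rm(ii)] If $Y_0=P(Z_0)$ and $\Delta P(Z_0)>0$, then
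$\Phi=\varphi\delta^{-3}+\psi\log\delta$ with $\varphi,\psi$ real
analytic near $(Z_0,Y_0,0)$, and $\varphi=\Delta F_r/8\pi^2$ on
$\delta=0$.
\end{itemize}
\end{thm}

We say that $K$ has a \emph{convergent expansion} along a curve
$\gamma(r)$ if
\begin{equation}\label{conv}
r^{4m+2}K(\gamma(r))\sim\sum_{j\ge0}a_jr^j+\log r\sum_{j\ge0}a_j'r^j
\qquad(r\to+0)
\end{equation}
and both series have positive radii of convergence. Fix an integer
$k>m$ and a smooth subharmonic function $Q$ on $\C$ which equals
$|z|^{2k}/(1-|z|^2)$ near $0$.

\begin{thm}\label{T3}
Assume \eqref{F}, and suppose that $\Delta P(Z_0)=0$ for some
$Z_0\ne0$. There is $Y_*$ such that for almost every
$(a,b)\in[0,1]^2$ the Bergman kernel of the domain defined by
\[
F^{a,b}=aF+(1-a)P+bQ
\]
has the following property. The set of $Y>Y_*$ for which it has a
convergent expansion along $(rZ_0,r^{2m}Y)$ is of first category. If
$P$ is a multiple of $x^{2m}$, then for almost every $(a,b)$ it has no
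convergent expansion along the normal $(0,r^{2m})$.
\end{thm}

Theorems \ref{T2} and \ref{T3} give a complete criterion: \emph{the
conclusion of Theorem \ref{T2} holds for every $F$ as in \eqref{F}
with model $P$ if and only if $\Delta P>0$ off the origin.} The model
of a tube does not satisfy this condition. Hence the convergence in
Theorem \ref{T1} is destroyed by arbitrarily small perturbations.

Convergence also fails on bounded domains with real algebraic boundary.

\begin{thm}\label{T4}
{\rm(i)} For almost every $(a,b)\in(0,1)^2$, the Bergman kernel of the
convex domain
\[
\Bigl\{|z_1|<1,\ \ |z_2|^2+a(\im z_1)^{2m}
+\frac{ab\,|z_1|^{2k}}{1-|z_1|^2}<1\Bigr\}
\]
has no convergent expansion along $(z_1,z_2)=(0,1-r^{2m})$.

{\rm(ii)} Let $K$ be the Bergman kernel of
$\{|z_1|^{2m}+4|z_1|^2|1-z_2|^2+|z_2|^2<1\}$, and let $\re W_0>0$.
Then $r^{4m+2}K(0,1-r^{2m}W)$ is not of the form
$\Phi+\tilde\Phi\log r$ with $\Phi,\tilde\Phi$ real analytic near
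$(W,r)=(W_0,0)$.
\end{thm}

\noindent\emph{Remarks.} 1. By (i), the expansion of
\cite[Theorem 2]{hs} can diverge on a real analytic convex domain.

2. The domain in (ii) has the model $|z|^{2m}$ at $(0,1)$, so rigidity
cannot be dropped in case (N). We have not proved that every model
satisfying (N) has such a non-rigid perturbation.

\medskip
\noindent\emph{Notation.} The letters $c,C$ denote positive constants
which may change from line to line. Plane integrals are taken with
respect to Lebesgue measure $dA$. A real analytic function of $Z$ is
continued holomorphically by treating $Z$ and $\bar Z$ as independent
variables.

\section{Integral representation}

Let $\phi$ be a smooth real function on a domain $D\subset\C$. We write
$\|\cdot\|_\phi$ and $\langle\cdot,\cdot\rangle_\phi$ for the norm and
inner product of $L^2(D,e^{-\phi}dA)$. Let $B[\phi,D](z,w)$ be the
reproducing kernel of the subspace of holomorphic functions, and let
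$B[\phi,D](z)$ be its value on the diagonal. We omit $D$ when $D=\C$.
By the Paley--Wiener theorem in the variable $z_2$, the Bergman kernel
of $\{z\in D,\ y>F(z)\}$ is
\begin{equation}\label{rep}
\frac1{4\pi}\int_0^\infty e^{-\lambda y}B[\lambda F,D](z)\,
\lambda\,d\lambda
\end{equation}
(see \cite{has}). For holomorphic $g$, the mean value property on a
disc of radius $c/(1+\lambda)$ gives, locally uniformly,
\begin{equation}\label{mean}
|g(z)|e^{-\lambda F(z)/2}\le C(1+\lambda)\|g\|_{\lambda F}.
\end{equation}

Multiplication by $e^{-\phi/2}$ carries the weighted space to $L^2(D)$
and the holomorphic functions to the kernel of $L$, where
\[
L=\partial_{\bar z}+\tfrac12\phi_{\bar z},\qquad
M=-L^*=\partial_z-\tfrac12\phi_z .
\]
With the imaginary form
$\alpha_\phi=\frac12(\bar\partial\phi-\partial\phi)$ we have
$(d+\alpha_\phi)v=Mv\,dz+Lv\,d\bar z$ and
$d\alpha_\phi=\partial\bar\partial\phi$. Moreover
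$[M,L]=\Delta\phi/4$ and $|\nabla|v||^2\le2|Mv|^2+2|Lv|^2$. Hence, for
$v\in C^1_0(D)$,
\begin{equation}\label{basic}
\|Mv\|^2=\|Lv\|^2+\frac14\int\Delta\phi\,|v|^2,\qquad
\int\bigl(|\nabla|v||^2+\Delta\phi\,|v|^2\bigr)\le8\|Mv\|^2 .
\end{equation}

We also use H\"ormander's theorem \cite{hor}: if $\phi$ is subharmonic,
then $u_{\bar z}=g$ has a solution with
$\|u\|_\phi^2\le4\int|g|^2e^{-\phi}/\Delta\phi$ whenever the right
side is finite.

\section{Deformation of a model domain}

In this section we assume \eqref{F}, and (T) or (N). Put
$d(z)=|\im z|$ in case (T) and $d(z)=|z|$ in case (N), and let
$D_R=\{d<R\}$.

A family in a Banach space, indexed by small real $r$, is called
\emph{analytic} if it extends to a bounded holomorphic function on a
disc $|r|<r_0$. Conjugates and adjoints of analytic families are
analytic with the same bounds; for example, $A_r^*$ extends as
$(A_{\bar r})^*$.

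\begin{lemma}\label{moser}
For small real $r$ there are $C^1$ embeddings
$T_r:\overline{D_2}\to\C$ such that $T_0={\rm id}$, the family
$T_r-{\rm id}$ is analytic in $C^1$, and
\[
T_r^*(\Delta F_r\,dA)=\Delta P\,dA,\qquad T_r(R\zeta)=R\,T_{Rr}(\zeta).
\]
There is a family of real functions $\theta_r$, analytic in $C^1$,
with $T_r^*\alpha_{F_r}-\alpha_P=i\,d\theta_r$.
\end{lemma}

\begin{proof}
In case (T), divide the equation $f'(x\gamma)=2mg(0)x^{2m-1}$ by
$x^{2m-1}$. The implicit function theorem gives a real analytic
solution $\gamma(x)$ with $\gamma(0)=1$. Put
$T_r(s+ix)=s+ix\gamma(rx)$. Since $\alpha_F=\frac i2f'(x)\,ds$, all
assertions hold with $\theta_r=0$.

In case (N), put
$\mathcal M(\rho,\vartheta)=\int_0^\rho\Delta F(ue^{i\vartheta})u\,du$.
Then $\mathcal M=\rho^{2m}A(\rho,\vartheta)$, where $A$ is real
analytic and $A(0,\vartheta)>0$. Solve
$\mathcal M(\rho\gamma,\vartheta)=\rho^{2m}A(0,\vartheta)$ for a real
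analytic $\gamma(\rho,\vartheta)$ with $\gamma(0,\vartheta)=1$, and put
$T_r(\zeta)=\zeta\gamma(r|\zeta|,\arg\zeta)$. The first derivatives of
$T_r-{\rm id}$ are $O(|r\zeta|)$, also for complex $r$, so they are
continuous at $0$. The pull-back formula follows from
$\Delta F\,dA=d\mathcal M\wedge d\vartheta$. It shows that the
continuous form $T_r^*\alpha_{F_r}-\alpha_P$ is closed. Integrating
this form from $0$ defines $\theta_r$.
\end{proof}

For $1\le R\le2$ and $\lambda>0$ put
\[
\cB_R(Z,r,\lambda)=B[\lambda F_r,T_r(D_R)](Z).
\]
The essential point of the next proposition is that $r_0$ does not
depend on $\lambda$.

\begin{proposition}\label{hol}
There are $r_0$ and $C$, independent of $R$ and $\lambda$, with the
following properties.

{\rm(i)} For $|\zeta|\le1/4$, the function
$e^{-\lambda F_r(T_r\zeta)}\cB_R(T_r\zeta,r,\lambda)$ extends
holomorphically to $|r|<r_0$, and is bounded there by
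$C(1+\lambda)^2$.

{\rm(ii)} $\cB_R$ extends holomorphically to $|Z|,|\bar Z|<1/3$,
$|r|<r_0$, and is bounded there by $Ce^{C\lambda}$.
\end{proposition}

\begin{proof}
Write $T=T_r$, let $J$ be its Jacobian, and put
$e_r=\frac12F_r\circ T-i\theta_r$. The family $e_r$ is analytic in
$C^1$. For real $r$, the map
$\mathcal Ug=J^{1/2}e^{-\lambda e_r}g\circ T$ is unitary from
$L^2(T(D_R),e^{-\lambda F_r}dA)$ to $L^2(D_R)$. Let $\Pi_r$ be the
orthogonal projection onto the image of the holomorphic functions. Let
$L,M$ be the operators of the fixed weight $\lambda P$.

For $v'\in C_0^1(T(D_R))$ and $v=e^{i\lambda\theta_r}v'\circ T$, Lemma
\ref{moser} gives
\[
e^{i\lambda\theta_r}T^*\bigl((d+\lambda\alpha_{F_r})v'\bigr)
=Mv\,d\zeta+Lv\,d\bar\zeta .
\]
In the basis $dT,d\bar T$, the coefficient of $dT$ on the right is
$J^{-1}(\overline{T_\zeta}\,Mv-\overline{T_{\bar\zeta}}\,Lv)$. By
Section 3, $\ker\Pi_r$ is therefore the closure of
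\[
\bigl\{J^{-1/2}(\overline{T_\zeta}\,Mv-\overline{T_{\bar\zeta}}\,Lv)
\ ;\ v\in C^1_0(D_R)\bigr\}.
\]
Let $\mathcal H$ be the closure of $MC_0^1(D_R)$ in $L^2(D_R)$. By
\eqref{basic}, $Mv\mapsto Lv$ extends to a contraction
$\mathcal C:\mathcal H\to L^2(D_R)$, which does not depend on $r$. The
family
\[
A_r=J^{-1/2}(\overline{T_\zeta}-\overline{T_{\bar\zeta}}\,\mathcal C)
:\mathcal H\to L^2(D_R)
\]
is analytic, $A_0$ is the inclusion, and $\|A_r-A_0\|\le C|r|$
uniformly in $\lambda$ and $R$. By the Neumann series,
\[
\Pi_r=I-A_r(A_r^*A_r)^{-1}A_r^*
\]
is analytic, with radius and bound independent of $\lambda$ and $R$.

Let $\chi\in C_0^\infty(D_1)$ equal $1$ near $T^{-1}(Z)$. For
holomorphic $g$, Cauchy's formula reads
\[
g(Z)=\int\ell\cdot\mathcal Ug\,dA,\qquad
\ell\,dA=\frac{J^{-1/2}e^{\lambda e_r}}{2\pi i\,(T-Z)}\,dT\wedge d\chi .
\]
Hence $\cB_R(Z,r,\lambda)=\int\ell\cdot\Pi_r\bar\ell\,dA$. A fixed
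$\chi$ which equals $1$ on $|\zeta|\le1/2$ gives (ii).

For (i), let $Z=T(\zeta_0)$ and
$\chi(\zeta)=\chi_1((1+\lambda)(\zeta-\zeta_0))$, where $\chi_1$ is a
fixed cut-off function with small support. For small complex $r$ we
have $|T(\zeta)-T(\zeta_0)|\ge|\zeta-\zeta_0|/2$ and
$|e_r(\zeta)-e_r(\zeta_0)|\le C|\zeta-\zeta_0|$. So
$e^{-\lambda e_r(\zeta_0)}\ell$ is analytic in $L^2$ with bound
$C(1+\lambda)$. For real $r$ we have
$|e^{-\lambda e_r(\zeta_0)}|^2=e^{-\lambda F_r(Z)}$, and (i) follows.
\end{proof}

\section{Localization lemma}

We first recall \cite[Theorem 1.1]{dhs}. Let $F$ be real analytic near
$z_0$, with $\Delta F(z_0)>0$ and polarization $F(z,\bar w)$. There are
small neighborhoods $U\Subset V$ of $z_0$, and holomorphic functions
$b_j(z,\bar w)$ near $(z_0,\bar z_0)$ with $|b_j|\le C^{j+1}j!$, such
that for large $C_1$ the operator
\begin{equation}\label{dhs}
\tilde\Pi g(z)=\int_Ve^{\lambda F(z,\bar w)}
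\sum_{j\le\lambda/C_1}b_j(z,\bar w)\lambda^{1-j}\,
g(w)e^{-\lambda F(w)}dA(w)
\end{equation}
satisfies
$\|1_U(\tilde\Pi g-g)\|_{\lambda F}\le Ce^{-c\lambda}\|1_Vg\|_{\lambda F}$
for $g$ holomorphic on $V$. On $V\times V$ we have
\begin{equation}\label{gauss}
2\re F(z,\bar w)-F(z)-F(w)\le-c|z-w|^2 .
\end{equation}
The $b_j(z)=b_j(z,\bar z)$ are the usual Bergman coefficients. They are
universal polynomials in $1/\Delta F$ and the derivatives of $F$, and
$b_0=\Delta F/4\pi$ (see \cite{bbs}).

The first lemma is the standard passage from local to global
projections \cite{bbs}, \cite{rsv}. We include it because we need it on
strips.

\begin{lemma}\label{glob}
Let $F$ be smooth and subharmonic on $D$, and real analytic with
$\Delta F>0$ near $A\subset D$. Assume that $A$ is compact, or that
$D,F,A$ are invariant under real translations and $A$ is compact
modulo them. Let $\Pi$ be the Bergman projection of
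$L^2(D,e^{-\lambda F}dA)$, and fix $\varepsilon>0$.

{\rm(i)} If $g$ vanishes within distance $\varepsilon$ of $A$, then
$\|1_A\Pi g\|_{\lambda F}\le Ce^{-c\lambda}\|g\|_{\lambda F}$.

{\rm(ii)} For large $C_1$ we have, uniformly on $A$,
\[
e^{-\lambda F}B[\lambda F,D]=\sum_{j\le\lambda/C_1}b_j\lambda^{1-j}
+O(e^{-c\lambda}).
\]
\end{lemma}

\begin{proof}
Partition $A$ into Borel sets $A_i\Subset U_i$, where the
$U_i\Subset V_i$ are as above, are finite in number up to translation,
and have bounded overlap. Let $\chi$ equal $1$ near $0$ and have
sufficiently small support in $|z|<\varepsilon$. For $z\in A_i$ define
$\Theta g(z)$ by inserting $\chi(w-z)$ in \eqref{dhs}, and put
$\Theta g=0$ off $A$.

By \eqref{gauss} and Schur's test, the operators $(\Theta-1_A)\Pi$ and
$\partial_{\bar z}\Theta^*$ have norm $O(e^{-c\lambda})$. The functions
in the range of $\Theta^*$ are supported where $\Delta F\ge c$. So
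H\"ormander's theorem gives $\|(I-\Pi)\Theta^*\|=O(e^{-c\lambda})$.
Therefore $\|1_A\Pi-\Theta\|=O(e^{-c\lambda})$, which proves (i).

For (ii), take for $A$ a small disc inside one $U_i$. On $A\times A$
the kernels of $\Pi$ and $\Theta$ are holomorphic in $(z,\bar w)$.
Apply \eqref{mean} in both variables to their difference.
\end{proof}

\begin{lemma}\label{loc}
In the setting of Section 4, fix a small $r>0$. Then, for $|Z|\le1/3$,
$1\le R\le2$ and $\lambda>0$,
\[
0\le\cB_R(Z,r,\lambda)-B[\lambda F_r](Z)\le Ce^{\lambda(F_r(Z)-c)} ,
\]
where $c$ and $C$ may depend on $r$.
\end{lemma}

\begin{proof}
The kernel decreases as the domain grows. So we may take $R=1$, and by
\eqref{mean} we may take $\lambda$ large. All norms below have the
weight $\lambda F_r$. Put $E=e^{\lambda F_r(Z)/2}$ and
$A=\{1/2\le d\le2/3\}$.

By the mean value property, the reproducing kernel $k_Z$ of $T_r(D_1)$
at $Z$ is $\Pi g$, where $g$ is supported within distance $1/\lambda$
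of $Z$ and $\|g\|\le C\lambda E$. Lemma \ref{glob} gives
$\|1_Ak_Z\|\le Ce^{-c\lambda}E$. Let $\chi$ be a smooth function of $d$
with $0\le\chi\le1$, equal to $1$ on $D_{1/2}$ and to $0$ off
$D_{2/3}$. Solve $\bar\partial u=k_Z\bar\partial\chi$ on $\C$ with
$\|u\|\le Ce^{-c\lambda}E$. Then $v=\chi k_Z-u$ is entire, and
\[
B[\lambda F_r](Z)\ge2\re v(Z)-\|v\|^2
\ge\|k_Z\|^2-2|u(Z)|-2\|k_Z\|\|u\|-\|u\|^2 .
\]
Here $\|k_Z\|^2=\cB_1\le C\lambda^2E^2$. Since $u$ is holomorphic on
$D_{1/2}$, \eqref{mean} bounds $u(Z)$ and completes the proof.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{Two propositions and the proof of Theorem \ref{T2}}

Define the localized kernel $G$ and the dilations $\cS_R$ by
\begin{align*}
G(Z,Y,r)&=\frac1{4\pi}\int_0^\infty e^{-\lambda Y}\cB_1(Z,r,\lambda)\,
\lambda\,d\lambda\qquad(\delta>0),\\
\cS_RU(Z,Y,r)&=R^{-4m-2}\,U(Z/R,\,Y/R^{2m},\,Rr).
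\end{align*}
The function $K_r(Z,Y)$ is invariant under $\cS_R$. By Lemma
\ref{moser} and \eqref{rep}, $\cS_RG$ is the Bergman kernel of the part
of $\Omega_{F_r}$ over $T_r(D_R)$. It is obtained from $G$ by replacing
$\cB_1$ with $\cB_R$.

The following propositions are proved in \S\S6.4 and 6.5.

\begin{proposition}\label{P1}
{\rm(i)} The functions $H_R=G-\cS_RG$, $1\le R\le2$, extend
holomorphically to a fixed polydisc about $(Z,\bar Z,Y,r)=0$, and are
uniformly bounded there.

{\rm(ii)} For each small $r>0$, $K_r-G(\cdot,\cdot,r)$ extends real
analytically near $(Z,Y)=(0,0)$.
\end{proposition}

\begin{proposition}\label{P2}
Let $|Z_0|<1/4$. If $Y_0>P(Z_0)$, then $G$ is real analytic near
$(Z_0,Y_0,0)$. If $Y_0=P(Z_0)$ and $\Delta P(Z_0)>0$, then $G$ has the
form stated in Theorem \ref{T2}\,{\rm(ii)}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $X^\nu=Z^{\nu_1}\bar Z^{\nu_2}Y^{\nu_3}r^{\nu_4}$. The operator
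$\cS_R$ multiplies $X^\nu$ by $R^{e(\nu)}$, where
\[
e(\nu)=\nu_4-\nu_1-\nu_2-2m\nu_3-4m-2
\]
is an integer. Let $H_R=\sum h_\nu(R)X^\nu$. We have
\[
(1-\cS_2)H_R=(1-\cS_R)H_2,\qquad H_{RR'}=H_R+\cS_RH_{R'}\quad(RR'\le2).
\]
If $e=e(\nu)\ne0$, the first identity gives
$h_\nu(R)=h_\nu(2)(1-R^e)/(1-2^e)$. If $e(\nu)=0$, the second shows that
$h_\nu$ is an additive function of $\log R$. It is bounded, so
$h_\nu(R)=h_\nu(2)\log R/\log2$. Put
\[
U_1=\sum_{e(\nu)\ne0}\frac{h_\nu(2)}{1-2^{e(\nu)}}X^\nu,\qquad
U_0=\frac1{\log2}\sum_{e(\nu)=0}h_\nu(2)X^\nu .
\]
Both series converge on the polydisc, since $|1-2^e|\ge1/2$ for $e\ne0$.
The condition $e(\nu)=0$ means that
$U_0=r^{4m+2}\tilde\Phi(rZ,r^{2m}Y)$, where $\tilde\Phi$ is a
convergent power series. By construction,
$(1-\cS_R)(U_1-U_0\log r)=H_R$. Hence
\[
W=K_r-G+U_1-U_0\log r
\]
satisfies $W=\cS_RW$ for $1\le R\le2$.

Fix a small $r_1>0$. For small $(Z,Y)$ with $\delta>0$ and for
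$0<r\le r_1$, iteration gives $W=\cS_RW$ with $R=r_1/r$. By Proposition
\ref{P1}\,(ii), $W(\cdot,\cdot,r_1)$ is real analytic near the origin.
So $W=r^{4m+2}w(rZ,r^{2m}Y)$ with $w$ real analytic near the origin,
and
\[
\Phi=G-U_1+r^{4m+2}w(rZ,r^{2m}Y).
\]
Proposition \ref{P2} now gives the required form of $\Phi$ when
$(Z_0,Y_0)$ is small. The general case follows from the identity
$\Phi=\cS_R\Phi+U_0\log R$, with $R$ fixed and large.

Finally put $r=0$ in this identity. We get $\Phi=\cS_RG-\cS_RU_1$. As
$R\to\infty$, the last term tends to $0$. The first tends to the
Bergman kernel of $\Omega_P$, because the sets $D_R$ increase to $\C$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Apply Theorem \ref{T2} with $Z=iX$, $X\in\R$, $Y=1$ and $r=\xi$. Then
$\delta=\tau$, and $t=Xg(\xi X)^{1/2m}$ is a real analytic change of
variable near $\xi=0$. This gives \eqref{main}, (a), (c) and $c_0>0$.
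It also shows that $\Phi$ is real analytic near $(t_0,0)$ for
$|t_0|<1$. Finitely many of these neighborhoods, together with the two
in (c), cover $[-1,1]\times\{0\}$. Cauchy's inequalities in $\xi$ give
(b).

For the converse we use the localization theorem of Hsiao, Huang and Li
\cite{hhl}: if two pseudoconvex domains, bounded or not, coincide near
a smooth boundary point of finite type, then their Bergman kernels
differ there by a function smooth up to the boundary. Thus
H\"ormander's limit formula applies to $\Omega_f$. It gives
$(y-f(x))^3K\to f''(x)/8\pi^2$ as $y\downarrow f(x)$, for small
$x\ne0$.

Let $x>0$ and $\xi(x)=f(x)^{1/2m}$. By (a) and (c),
\[
f''(x)=8\pi^2\xi^{2m-2}\varphi_+(1,\xi),
\]
and hence $\varphi_+(1,0)>0$. Multiply by $f'=2m\xi^{2m-1}\xi'$ and
integrate from $0$. We obtain $(f')^2=\xi^{4m-2}A(\xi)$, where $A$ is
real analytic and $A(0)>0$. Thus $\xi$ solves the analytic equation
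$2m\xi'=\sqrt{A(\xi)}$ with $\xi(0)=0$. So $f$ is the sum of its Taylor
series at $0$ for small $x\ge0$. The same argument applies for $x\le0$.
\qed

\subsection{Uniformity in the parameter}

The estimates of Section 5 were obtained for each $r$ separately. The
next two lemmas make them uniform.

\begin{lemma}\label{two}
Consider a family of holomorphic functions $h$, to each of which a
number $\lambda>0$ is attached. All constants below are common to the
family.

{\rm(i)} Suppose that $|h|\le C(1+\lambda)^2$ on $|r|<r_0$, and that
$|h(r)|\le C_re^{-c_r\lambda}$ for each $r\in(0,r_0)$. Then
$|h|\le Ce^{-c\lambda}$ on $|r|\le r_0/2$.

{\rm(ii)} Suppose that $|h|\le Ce^{C\lambda}$ on a polydisc with real
center, and that $|h|\le Ce^{a\lambda}$ at its real points, where
$a\in\R$. Then for each $\eta>0$ we have $|h|\le Ce^{(a+\eta)\lambda}$
on a smaller concentric polydisc.
\end{lemma}

\begin{proof}
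(i) The closed sets on which $|h(r)|\le ne^{-\lambda/n}$ for all $h$
cover $[r_0/4,r_0/2]$. By Baire's theorem one of them contains an
interval. Apply the two-constants theorem in the disc slit along this
interval.

(ii) Apply the two-constants theorem on half discs, in one variable
after another. The harmonic measure of the diameter tends to $1$ at the
center.
\end{proof}

\begin{lemma}\label{symb}
Let $\Delta P(Z_0)>0$, and let $b_j(Z,r)$ be the Bergman coefficients
of $F_r$. They are holomorphic on a fixed complex neighborhood of
$(Z_0,0)$ and satisfy $|b_j|\le C_0^{j+1}j!$ there.
\end{lemma}

\begin{proof}
For a weight $F$ put
$q_\alpha=\partial^\alpha\Delta F/(\alpha!\,\Delta F)$, where
$|\alpha|\ge1$ and the derivatives are real. In Lemma
\ref{glob}\,(ii), add a harmonic function to $F$, multiply $F$ by a
constant, and dilate $z$. Uniqueness of the expansion shows that
\[
b_j=(\Delta F)^{1-j}p_j(q),
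\]
where the polynomial $p_j$ is homogeneous of weight $2j$ when
$q_\alpha$ has weight $|\alpha|$. In particular $\deg p_j\le2j$.

Every real $q\in\ell^\infty$ comes from a real analytic germ, so
$|p_j(q)|\le C(q)^{j+1}j!$. By Baire's theorem, $C(q)$ can be taken
constant on a ball about some $q^0$ in real $\ell^\infty$. Let
$q^1,q^2$ be real and of norm at most $1$. Apply Bernstein's inequality
for the growth of a polynomial off an interval to each variable of
\[
(t_1,t_2)\mapsto p_j\bigl(q^0+t_1(q^1-q^0)+t_2q^2\bigr),
\]
and put $(t_1,t_2)=(1,i)$. We get $|p_j|\le C^{j+1}j!$ on the complex
unit ball. By homogeneity, a bound of the same kind holds on each set
$\{|q_\alpha|\le C^{|\alpha|}\}$. Near $(Z_0,0)$, the sequence $q$ of
$F_r$ lies in such a set by Cauchy's inequalities.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}

By Proposition \ref{hol}\,(i) and Lemma \ref{loc}, we may apply Lemma
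\ref{two}\,(i) to the functions
\[
e^{-\lambda F_r(T_r\zeta)}(\cB_1-\cB_R)(T_r\zeta,r,\lambda),\qquad
|\zeta|\le1/4,\quad 1\le R\le2 .
\]
Since $F_r(0)=0$, we get $|\cB_1-\cB_R|\le Ce^{-c\lambda}$ for all real
$(\re Z,\im Z,r)$ near $0$. By Proposition \ref{hol}\,(ii) and Lemma
\ref{two}\,(ii), such a bound holds on a complex neighborhood of $0$.
The integral defining $H_R$ therefore converges uniformly for complex
$Y$ with $|Y|\le c/2$. This proves (i).

For (ii), fix $r$ and apply Lemmas \ref{loc} and \ref{two}\,(ii) to
$\cB_1-B[\lambda F_r]$. The required bound $Ce^{C\lambda}$ off the
diagonal follows from \eqref{mean}. \qed

\subsection{Proof of Proposition \ref{P2}}

Put $\beta=e^{-\lambda F_r}\cB_1$, so that
$4\pi G=\int_0^\infty e^{-\lambda\delta}\beta\lambda\,d\lambda$. By
Proposition \ref{hol} and Lemma \ref{two}\,(ii), for each $\eta>0$ we
have $|\beta|\le Ce^{\eta\lambda}$ on a complex neighborhood of
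$(Z_0,0)$. This settles the case $Y_0>P(Z_0)$.

In the other case put
$\sigma=\sum_{j\le\lambda/2C_0}b_j(Z,r)\lambda^{1-j}$. By Lemma
\ref{symb}, its $j$th term is at most $C_0\lambda2^{-j}$. So
$|\sigma|\le2C_0\lambda$, and truncating instead at $\lambda/C_1$, with
$C_1>2C_0$, changes $\sigma$ by $O(e^{-c\lambda})$. By Proposition
\ref{hol}\,(i) and Lemma \ref{glob}\,(ii), we may apply Lemma
\ref{two}\,(i) to $(\beta-\sigma)(T_r\zeta,r,\lambda)$ for $\zeta$ near
$Z_0$. Then Lemma \ref{two}\,(ii) gives
$\beta-\sigma=O(e^{-c\lambda})$ on a complex neighborhood of $(Z_0,0)$.
Modulo a real analytic function,
\[
4\pi G\equiv\sum_{j\ge0}b_j\int_{2C_0j}^\infty
e^{-\lambda\delta}\lambda^{2-j}\,d\lambda .
\]
For $j\le2$ the integral is $(2-j)!\,\delta^{j-3}$ plus an entire
function. For $j=n+3$ and $A=2C_0j$, the series of the exponential
integral shows that it equals
\[
\frac{(-\delta)^n}{n!}\Bigl(\frac{\Gamma'(n+1)}{n!}-\log A-\log\delta\Bigr)
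-A^{-n}\sum_{i\ne n}\frac{(-A\delta)^i}{(i-n)\,i!}.
\]
We have $|b_j|/n!\le j^3C_0^{j+1}$ and
$|b_j|A^{-n}e^{A|\delta|}\le Cj^3(e^{2C_0|\delta|}/2)^j$. So the
coefficient of $\log\delta$ and the sum of the remaining terms converge
uniformly for small complex $\delta$. On $\delta=0$ the coefficient of
$\delta^{-3}$ in $G$ is $2b_0/4\pi=\Delta F_r/8\pi^2$. \qed

\section{Proof of Theorem \ref{T3}}

In this section either $Z_0\ne0$ and $\Delta P(Z_0)=0$, or $Z_0=0$ and
$P$ is a multiple of $x^{2m}$. In the second case all curves
$(0,r^{2m}Y)$ parametrize the normal. So it is enough to prove the
first assertion of the theorem in both cases.

\subsection{Two propositions and the proof of Theorem \ref{T3}}

The first proposition is a perturbation expansion of the kind found in
\cite{ms}, \cite{hs}. We need its dependence on $F$ and $Z$.

\begin{proposition}\label{P3}
Let $F$ satisfy \eqref{F} and $\Delta F\ge c\Delta P$ on $\C$. Let
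$P+\sum_{i\ge1}P_i$ be its Taylor series, with $P_i$ homogeneous of
degree $2m+i$. For $J\ge1$, $h>0$ and $h|Z|\le1/2$,
\[
\Bigl|B[F_h](Z)-\sum_{j=0}^J\beta_j(Z)h^j\Bigr|
\le C_Jh^{J+1}e^{C_*|Z|^{2m}},
\]
where $C_*$ depends only on $m$ and a bound for $|F|/|z|^{2m}$ on
$|z|\le1$. Here $\beta_j$ is a polynomial in the coefficients of the
$P_i$, homogeneous of weight $j$ when $P_i$ has weight $i$. Its
coefficients depend only on $P$ and $Z$, and are
$O(e^{C_*|Z|^{2m}})$. For $j\ge1$ its linear part is
$\int P_j\,|B[P](\cdot,Z)|^2e^{-P}$.
\end{proposition}

\begin{proposition}\label{P4}
Let
$\mu_N(\lambda)=\int|z|^{2N}|B[\lambda P](z,Z_0)|^2e^{-\lambda P}dA$.
Then
\[
\lim_{N\to\infty}\ \inf_{N\le\lambda\le4N}\mu_N(\lambda)^{1/N}=\infty .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T3}]
For $a<1$, Proposition \ref{P3} applies to $F^{a,b}$, with $C_*$
independent of $(a,b)$. Put $Y_*=C_*|Z_0|^{2m}$. For any $F$,
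\[
B[\lambda F_r](Z_0)=\lambda^{1/m}B[F_h](\lambda^{1/2m}Z_0),\qquad
h=r\lambda^{-1/2m}.
\]
Insert this in \eqref{rep} and take $J=j\ge1$. Locally uniformly for
$Y>Y_*$, the derivative $(-\partial_Y)^jK_r(Z_0,Y)$ is a polynomial in
$r$ of degree at most $j$, plus $O(r^{j+1})$. The coefficient of $r^j$
is
\[
\gamma_j(Y;a,b)=\frac1{4\pi}\int_0^\infty e^{-\lambda Y}
\lambda^{j+1+\frac{2-j}{2m}}\beta_j(\lambda^{1/2m}Z_0)\,d\lambda .
\]
This is a polynomial of degree at most $j$ in $(a,b)$.

The divided difference of a function $u$ at $j+1$ nodes equals
$\frac1{j!}\int u^{(j)}d\nu$, where $\nu$ is a probability measure on
their convex hull which depends weakly continuously on the nodes. For a
compact interval $I\subset(Y_*,\infty)$, take equally spaced nodes in
$I$, including its ends, and put $\Gamma_{j,I}(a,b)=\int\gamma_j\,d\nu$.

Suppose that for some $(a,b)$ with $a<1$ the set of $Y$ in the theorem
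is not of first category. Let $a_j(Y)$ be the coefficients in
\eqref{conv}. For some $n$, the set where $|a_j(Y)|\le n^j$ for all
$j\ge1$ is dense in an interval $I$ with rational ends. Take the
divided difference of $K_r(Z_0,\cdot)$ at $j+1$ nodes in this set, and
compare the coefficients of $r^j$. Letting the nodes tend to the
equally spaced ones, we obtain
$|\Gamma_{j,I}(a,b)|\le(2jn/|I|)^j$. Hence, for some integer $n'$,
\begin{equation}\label{bound}
|\Gamma_{j,I}(a,b)|\le(n')^j\,j!\qquad(j\ge1).
\end{equation}
It remains to show that, for each $I$ and $n'$, the closed subset of
$[0,1]^2$ defined by \eqref{bound} has measure zero.

Assume that its measure is positive. The Remez inequality \cite{bg}
says that the maximum on the square of a polynomial of degree at most
$j$ is at most $C^j$ times its maximum on this set. Together with
Markov's inequality it gives
$|\partial_b\Gamma_{j,I}(0,0)|\le C^jj!$. Take $j=2N-2m$ with $N$
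large. By the formula for the linear part of $\beta_j$ and a dilation,
\[
4\pi\,\partial_b\gamma_j(Y;0,0)
=\int_0^\infty e^{-\lambda Y}\lambda^{j+2}\mu_N(\lambda)\,d\lambda
\ge e^{-2jY}j^{j}\inf_{j\le\lambda\le2j}\mu_N(\lambda).
\]
So the infimum is at most $C^N$. This contradicts Proposition \ref{P4}.
\end{proof}

\subsection{Weighted estimates}

Estimates of the following type go back to Christ \cite{chr}.

\begin{lemma}\label{gap}
Let $\phi\in C^\infty(\C)$ satisfy $\Delta\phi\ge c\Delta P$. Let $L,M$
have their maximal domains in $L^2(\C)$, and let $\Pi$ be the
orthogonal projection onto $\ker L$. Then
\[
\|v\|\le C\|Mv\|,\qquad \|g-\Pi g\|\le C\|Lg\| ,
\]
and for every $g\in L^2$ there is $v$ with $\Pi g=g+Mv$. If $\psi$ is
Lipschitz, bounded below, and $|\nabla\psi|\le\varepsilon_0$, then
\[
\|e^\psi v\|+\|e^\psi\Pi g\|\le C\|e^\psi g\| .
\]
The constants $C$ and $\varepsilon_0\in(0,1]$ depend only on $c$ and
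$P$.
\end{lemma}

\begin{proof}
By cut-off and mollification, \eqref{basic} holds on the domain of $M$.
Some derivative of the polynomial $\Delta P\ge0$ is a nonzero constant.
By the equivalence of norms on polynomials of bounded degree, every
unit square contains a disc of fixed radius on which
$\Delta P\ge c'>0$. Poincar\'e's inequality on these squares and
\eqref{basic} give $\|v\|\le C\|Mv\|$. So the range of $M$ is closed
and equals $(\ker L)^\perp$. The second inequality follows from
$\|Mv\|^2=|\langle Lg,v\rangle|$.

For the last inequality we may assume by truncation that $\psi$ is
bounded. Put $V=e^\psi v$. Since $\Pi g\perp M(e^{2\psi}v)$,
\[
\|MV\|^2-\|\psi_zV\|^2=\re\langle(M-\psi_z)V,(M+\psi_z)V\rangle
\le\|e^\psi g\|\,\|(M+\psi_z)V\| .
\]
For small $\varepsilon_0$ this gives $\|V\|+\|MV\|\le C\|e^\psi g\|$.
\end{proof}

The choice $\psi=N\log(N/\varepsilon_0+|z|)$ shows that $\Pi$ is
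bounded for every polynomial weight.

\subsection{Proof of Proposition \ref{P3}}

Let $\Pi$ be the Bergman projection of $L^2(\C,e^{-P}dA)$. Expand
formally $e^{P-F_h}=\sum h^jw_j$. The $w_j$ are polynomials and
$w_0=1$. Define
\[
k_0=B[P](\cdot,Z),\qquad k_j=-\sum_{i=1}^j\Pi(w_ik_{j-i}),\qquad
\beta_j=k_j(Z).
\]
The algebraic properties of $\beta_j$ follow from this recursion. For
$j\ge1$, the function $f_j=\sum_{i=0}^jw_ik_{j-i}$ satisfies
$\Pi f_j=0$. Put $f_0=k_0$.

Below, each $O$ contains a factor $e^{C_1|Z|^{2m}}$, where $C_1$
depends only on the data allowed for $C_*$. We have
$k_0=\Pi(\pi^{-1}1_{\{|\zeta-Z|<1\}}e^P)$. By Lemma \ref{gap},
$\|(1+|\zeta|)^Nk_j\|_P=O(1)$ for all $N$ and $j$, and the same holds
for each coefficient of $k_j$ as a polynomial in the $P_i$. This bounds
the coefficients of $\beta_j$.

The mean value property on a disc of radius $\min(1,1/2h)$ gives
$B[F_h](Z)=O(1+h^2)$. Put $\rho=h^{-1/(2m+1)}$ and $C_*=C_1+1$. The
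asserted estimate is then immediate unless $h$ is small and
$|Z|\le\rho/2$, which we now assume.

On $|\zeta|\le2\rho$ the function $F_h-P$ is bounded. There, Taylor's
formula in $h$ gives
\[
\Bigl|e^{P-F_h}-\sum_{j\le J}h^jw_j\Bigr|\le Ch^{J+1}(1+|\zeta|)^{N}
\]
for some $N=N(J)$. Let $k_Z=B[F_h](\cdot,Z)$. Since
$\Delta F_h\ge c\Delta P$, Lemma \ref{gap} gives
$\|e^{\varepsilon_0|\zeta|}k_Z\|_{F_h}=O(1)$. Let $\chi$ be a cut-off
function with bounded gradient, equal to $1$ on $|\zeta|\le\rho$ and
supported in $|\zeta|\le2\rho$. Put $k^J=\sum_{j\le J}h^jk_j$.

By the second inequality of Lemma \ref{gap}, $\chi k^J$ differs from
its projection for the weight $F_h$ by $O(h^\infty)$. Likewise
$\chi k_Z-\Pi(\chi k_Z)=O(h^\infty)$ for the weight $P$. Both
statements hold in norm and, by the mean value property, at $Z$.
Therefore, modulo $O(h^{J+1})$,
\[
k^J(Z)\equiv\langle\chi k^J,k_Z\rangle_{F_h}
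\equiv\sum_{j\le J}h^j\langle f_j,\chi k_Z\rangle_P
\equiv\sum_{j\le J}h^j\langle f_j,\Pi(\chi k_Z)\rangle_P
=\overline{\Pi(\chi k_Z)(Z)}\equiv k_Z(Z).
\]
This is the assertion. \qed

\subsection{Proof of Proposition \ref{P4}}

After a rotation, $Z_0\ge0$ and
$\Delta P=A s^{2m-\kappa}x^{\kappa-2}+O(x^{\kappa-1})$, where $A>0$ and
$\kappa\ge4$ is even. Along the real axis the weight is modeled on
$x^\kappa$. The operators of this weight are
\[
L_0=\tfrac i2(-i\partial_s+p+\partial_x),\qquad
M_0=\tfrac i2(-i\partial_s+p-\partial_x),\qquad
p=\tfrac\kappa2x^{\kappa-1}.
\]
Put $e_\zeta(x)=e^{-\zeta x-x^\kappa/2}$ and
$E(\zeta)=\int_\R e_\zeta^2\,dx$. The entire function $E$ is even,
nonconstant, positive on $\R$, and of order at most
$\kappa/(\kappa-1)<2$. As in \cite{cg}, Hadamard's theorem gives a zero
$\zeta_0$ with $\im\zeta_0>0$. Fix $\beta>\im\zeta_0$ such that $E$ has
no zero on the line $\im\zeta=\beta$.

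We shall use the following energy estimate, valid for any weight. Let
$\theta$ be real with bounded gradient, let $U,V\in C_0^\infty$, and
put
\begin{equation}\label{sys}
f_1=(M-\theta_z)V-U,\qquad f_2=(L-\theta_{\bar z})U .
\end{equation}
Then
$\langle f_2,V\rangle=-\langle(M-\theta_z)V-f_1,(M+\theta_z)V\rangle$.
Taking real parts, we get
\begin{equation}\label{energy}
\|MV\|+\|U\|\le C(\|V\|+\|f_1\|+\|f_2\|),
\end{equation}
where $C$ depends only on $\sup|\nabla\theta|$.

\begin{lemma}\label{model}
For the weight $x^\kappa$ and $\theta=\beta s$, \eqref{sys} implies
$\|V\|\le C(\|f_1\|+\|f_2\|)$.
\end{lemma}

\begin{proof}
The Fourier transform in $s$ turns \eqref{sys} into
\[
f_1=\tfrac i2(\zeta+p-\partial_x)V-U,\qquad
f_2=\tfrac i2(\zeta+p+\partial_x)U,\qquad\im\zeta=\beta .
\]
It suffices to prove the estimate in $L^2(\R)$, uniformly in $\zeta$.
Otherwise there is a sequence with $\|V\|=1$ and $f_1,f_2\to0$. The
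proof of \eqref{energy} bounds $\|U\|$ and
\[
\|V'\|^2+\|(\re\zeta+p)V\|^2+\int p'|V|^2dx .
\]
Since $p'\to\infty$ as $|x|\to\infty$, the sequence $V$ is precompact
in $L^2$, and then $\zeta$ is bounded. In the limit we get a solution
$U,V\in L^2$ with $f_1=f_2=0$ and $V\ne0$. Then $U=c_1e_\zeta$ and
$(Ve_\zeta)'=2ic_1e_\zeta^2$. Integration gives $c_1E(\zeta)=0$, so
$c_1=0$. Thus $V$ is a nonzero multiple of $1/e_\zeta$, which is not in
$L^2$.
\end{proof}

Suppose now that $\mu_N(\lambda)\le C^N$ along a sequence $N\to\infty$
with $N\le\lambda\le4N$.

\medskip
\emph{Step 1: coordinates.} Near the half line $[Z_0,\infty)$ use the
coordinate $w=c_0(z^{2m/\kappa}-Z_0^{2m/\kappa})$. It is linear when
$Z_0=0$, because then $\kappa=2m$. For a suitable $c_0>0$,
\[
\Delta_wP=\kappa(\kappa-1)(\im w)^{\kappa-2}(1+O(\im w)).
\]
Let $H$ be holomorphic near the half line, with $2\re H$ having the
same Cauchy data as $P$ on it. Then
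$P-2\re H=(\im w)^\kappa+(\im w)^{\kappa+1}q(w)$ with $q$ real
analytic. Put $h=\lambda^{-1/\kappa}$ and $\omega=w/h$. From now on
$s,x$ are the real and imaginary parts of $\omega$. The weight becomes
\[
\phi_h(\omega)=\lambda(P-2\re H)=x^\kappa+hx^{\kappa+1}q(h\omega).
\]
We transfer functions $u,g,v$ of $z$ to functions of $\omega$ by
multiplying all three by $e^{-i\lambda\im H}$, and $u,g$ also by
$dz/d\omega$. This carries the equations
\begin{equation}\label{uv}
Lu=0,\qquad u=g+Mv
\end{equation}
for $\lambda P$ into the same equations for $\phi_h$. It preserves the
measures $|u|^2dA$, $|g|^2dA$ and
$(|\nabla|v||^2+\Delta\phi\,|v|^2)dA$.

\medskip
\emph{Step 2: decay far from $Z_0$.} Let $\chi_0\in C_0^\infty$ be
radial with integral $1$, and let $g=\chi_0e^{\phi_h/2}$ in the
variable $\omega$. In the $z$-plane put $u=\Pi g=g+Mv$, as in Lemma
\ref{gap} with $\phi=\lambda P$. Then $u,v$ are smooth and
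$\|u\|,\|Mv\|\le\|g\|\le C$. By the mean value property, $u$ is
$B[\lambda P](\cdot,Z_0)e^{-\lambda P/2}$ times a constant of size
$O(e^{C\lambda})$. So $\|z^Nu\|\le C^N$. By Lemma \ref{gap},
$\bar z^Nv$ lies in the domain of $M$, and
\[
\|\bar z^Nv\|\le C\|M(\bar z^Nv)\|=C\|\bar z^N(u-g)\|\le C^N .
\]
Hence there is $R$ such that $u$ and $v$ are $O(e^{-\lambda})$ in
$L^2(|z|>R)$.

Choose $S$ large and $\eta>0$ small, and let
\[
\mathcal R=\{-2\eta\le\re w\le S+\eta,\ |\im w|\le2\eta\}.
\]
We can arrange that $\Delta\phi_h\ge x^{\kappa-2}$ on $\mathcal R$, and
that $|z|>R$ on the part of $\mathcal R$ where $\re w\ge S$. From now
on all norms and operators refer to $\omega$. By \eqref{basic} and
Poincar\'e's inequality on unit squares, $u$ and $v$ are bounded in
$L^2(\mathcal R)$.

\medskip
\emph{Step 3: propagation of the decay.} Let $\chi$ be a fixed smooth
function of $w$, supported in the interior of $\mathcal R$ and equal to
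$1$ on $\{-\eta\le\re w\le S,\ |\im w|\le\eta\}$. Put
\[
\theta=\beta s-\Lambda hx^2,\qquad\Lambda=\beta(S+2\eta)/\eta^2,\qquad
U=\chi e^\theta u,\qquad V=\chi e^\theta v .
\]
The gradient of $\theta$ is bounded on $\mathcal R$. By \eqref{uv}, the
system \eqref{sys} holds with $f_1=e^\theta(\chi_\omega v-g)$ and
$f_2=e^\theta\chi_{\bar\omega}u$. On the support of $d\chi$, either
$\theta\le0$, or $\re w\ge S$ and $\theta\le C\lambda^{1/\kappa}$. By
Step 2, $\|f_1\|$ and $\|f_2\|$ are bounded. So \eqref{energy} and
\eqref{basic} give, for $X\ge1$,
\[
\|U\|\le C(\|V\|+1),\qquad
\|1_{\{|x|\ge X\}}V\|\le CX^{-1}(\|V\|+1).
\]

Let $\chi_X=\chi_1(x/X)$, where $\chi_1\in C_0^\infty(\R)$ equals $1$
on $[-1,1]$. On the support of $\chi\chi_X$, the gradients of
$\phi_h-x^\kappa$ and $\theta-\beta s$ tend uniformly to $0$ as
$h\to0$. Lemma \ref{model}, applied to $\chi_XU$ and $\chi_XV$, gives
\[
\|\chi_XV\|\le C+\bigl(CX^{-1}+o(1)\bigr)(\|V\|+1).
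\]
Take first $X$ large and then $h$ small. It follows that $\|V\|$ and
$\|U\|$ are bounded.

\medskip
\emph{Step 4: the limit.} As $h\to0$, the sets $\mathcal R$ exhaust the
$\omega$-plane. Weak limits of $u,v$ along a subsequence satisfy
\[
L_0u=0,\qquad u=\chi_0e^{x^\kappa/2}+M_0v,\qquad
(1+e^{\beta s})(|u|+|v|)\in L^2(\C).
\]
Since $0<\im\zeta_0<\beta$, the transforms
$\hat u=\int e^{-i\zeta_0s}u\,ds$ and $\hat v$ belong to $L^2(\R)$. The
first equation gives $\hat u=c_1e_{\zeta_0}$. Multiply the transform of
the second by $e_{\zeta_0}$ and integrate in $x$. The term containing
$\hat v$ is a derivative and drops out. Thus
\[
c_1E(\zeta_0)=\int\chi_0(\omega)e^{-i\zeta_0\bar\omega}\,dA=1 ,
\]
which contradicts $E(\zeta_0)=0$. \qed

\section{Proof of Theorem \ref{T4}}

\subsection{The convex domains}

Let $P=x^{2m}$. Near $(0,1)$, the substitution $z_2=e^{iaw/2}$,
$y=\im w$, turns the domain into
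\[
y>F^{a,b}=P+bQ+\sum_{n\ge2}\frac{a^{n-1}}n(P+bQ)^n .
\]
For $b>0$, $F^{a,b}-P$ is strictly subharmonic on a punctured
neighborhood of $0$. Cut it off, and add a large multiple of a convex
radial function which vanishes near $0$. This extends the germ to $\C$
with $\Delta F^{a,b}\ge\Delta P$.

The Taylor term of degree $2m+i$ is a polynomial of degree at most $i$
in $(a,b)$, and $F^{0,b}=P+bQ$. So the proof in \S7.1 applies to this
family, with $Z_0=0$ and $Y_*=0$. That proof is unaffected if a
function smooth up to the boundary is added to $K$, since this changes
$\partial_Y^jK_r$ by $O(r^{2mj})$. By the localization theorem stated
in \S6.2, the kernel of the bounded domain, multiplied by
$a^2e^{-ay}/4$, is such a sum. Finally, the convergence of
\eqref{conv} is not affected by this factor, nor by the analytic change
of parameter given by $1-z_2=1-e^{-ay/2}$. This proves (i). \qed

\subsection{The non-rigid domain}

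The domain in (ii) is smoothly bounded, pseudoconvex and of finite
type. For such domains in $\C^2$, the estimates of \cite{mcn},
\cite{nrsw} imply
\begin{equation}\label{mcn}
|\partial_z^\alpha\partial_{\bar z'}^{\alpha'}K(z,z')|
\le C_{\alpha\alpha'}\operatorname{dist}(z',\partial\Omega)^{-3-|\alpha|-|\alpha'|}
\qquad(z,z'\in\Omega).
\end{equation}

Put $z_2=(4+iw)/(4-iw)$, $w=u+iv$ and $p=|z_1|^2$. The domain becomes
$v>p^m|1-iw/4|^2+p|w|^2$. Near the origin this is
\[
v>p^mG_1(p)+pu^2G_2(p,u),
\]
where $G_1,G_2$ are real analytic and $G_1(0)=G_2(0,0)=1$. Suppose that
(ii) is false. Then the kernel in the new coordinates, at
$(0,r^{2m}W)$, has the stated form near some $(W,r)=(U_0+iY,0)$ with
$Y>0$.

For real $U$ near $U_0$, replace $(z_1,w)$ by $(rz_1,r^{2m}(U+w))$. We
obtain a domain $\Omega_r\subset\{v>p^m\}$ with local equation
$v>p^m+\epsilon$, where
\[
\epsilon=p^m\bigl(G_1(r^2p)-1\bigr)
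+r^{2m+2}p\,(U+u)^2G_2\bigl(r^2p,r^{2m}(U+u)\bigr).
\]
In the Taylor series of $\epsilon$, every term of degree $j$ in $r$ and
degree $d$ in $U$ satisfies
\begin{equation}\label{deg}
(m+1)d\le j,\quad\text{with equality only for the term }r^{2m+2}U^2p .
\end{equation}

For functions of $w$ put $(g,k)_r=\pi^{-1}\int_{\Omega_r}g\bar k$,
where $\Omega_0=\{v>p^m\}$. Let $\cK_\alpha$ be the span of the
functions
\[
k(w)=\int_0^\infty e^{i\tau w}\hat k(\tau)\,d\tau
=\frac{\Gamma(\alpha'+1)}{(Y-iw)^{\alpha'+1}},\qquad
\hat k=\tau^{\alpha'}e^{-Y\tau},\quad\alpha'\ge\alpha .
\]
Let $g$ be holomorphic on $v>0$ and bounded with all its derivatives.
We claim that there is an integer $C_0$, depending only on $m$, such
that for $k\in\cK_\alpha$ with $\alpha\ge C_0(J+1)$,
\begin{equation}\label{gram}
(g,k)_r=\sum_{j\le J}r^j(g,\Theta_jk)_0+O(r^{J+1})\|g\|_{C^{J+1}} ,
\end{equation}
where $\Theta_0=I$ and $\Theta_j\cK_\alpha\subset\cK_{\alpha-C_0j}$.

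Indeed, by the decay of $k$ we may add or remove parts of $\{v>p^m/2\}$
on which $|w|\ge c/r$. So we may replace $(g,k)_r$ by the integral of
$(g\bar k)(u,v+\epsilon)\,dp\,du\,dv$ over
$\{v>p^m,\ 0\le p\le1/r,\ |u|\le1/r\}$. There $v+\epsilon\ge v/2$ and
$|\partial_r^i\epsilon|\le C_i(1+p+|u|)^{m+3+i}$. Taylor's formula in
$r$ gives the stated remainder. The coefficient of $r^j$ is a linear
combination of the integrals
\[
\int_{v>p^m}p^au^b\,\partial_v^n(g\bar k)\,dp\,du\,dv,\qquad
a+b\le(m+4)j,
\]
which arise from $\sum_n\epsilon^n\partial_v^n/n!$. For $g=e^{i\tau w}$
such an integral equals
\[
\frac{2\pi}{a+1}\int_0^\infty v^{\frac{a+1}m}\,\partial_v^n
\Bigl[e^{-\tau v}\,\overline{(i\partial_\tau)^b(e^{-\tau v}\hat k)}\Bigr]dv .
\]
This is a combination of powers of $\tau$ times $e^{-Y\tau}$. For $b=0$
it is
\begin{equation}\label{mult}
\frac{2\pi}m\,\Gamma\Bigl(\frac{a+1}m\Bigr)(-2\tau)^n
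(2\tau)^{-1-\frac{a+1}m}\,\overline{\hat k(\tau)} .
\end{equation}
Division by the multiplier for $a=n=0$ defines $\Theta_j$. The
resulting identities extend to general $g$: the function
$g(w)(1-i\eta w)^{-2}$ is a superposition of the $e^{i\tau w}$, and we
let $\eta\downarrow0$. This proves \eqref{gram}.

Now let $n$ be large, and put $j=(2m+2)n$, $J=j+2m$ and $l=2C_0(J+1)$.
By \eqref{mult}, we have $(g,k_0)_0=g^{(l)}(iY)$ for
$\hat k_0=c\,(-i)^l\tau^{l+1+1/m}e^{-Y\tau}$, where $c$ depends only on
$m$. Put $k_i=-\sum_{i'=1}^i\Theta_{i'}k_{i-i'}$ for $1\le i\le J$.
Apply \eqref{gram} to $\sum_{i\le J}r^ik_i$ and to
\[
g(w)=\pi\,\partial_{\bar w'}^lK_{\Omega_r}\bigl((z_1,w),(0,w')\bigr)\big|_{w'=iY}.
\]
By the rotation symmetry, $g$ does not depend on $z_1$. It satisfies
$(k,g)_r=k^{(l)}(iY)$, and $\|g\|_{C^{J+1}}=O(r^{2-2m})$ by
\eqref{mcn}. Hence
\[
\pi\,\partial_w^l\partial_{\bar w}^lK_{\Omega_r}(0,w)\big|_{w=iY}
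=\sum_{i\le j}r^i\,\overline{k_i^{(l)}(iY)}+O(r^{j+1}).
\]
Since $l=O(n)$, our assumption and Cauchy's inequalities give
\begin{equation}\label{cauchy}
|k_j^{(l)}(iY)|\le C^n(2l)!
\end{equation}
for all $U$ in a fixed interval.

By \eqref{deg}, $k_j$ is a polynomial of degree at most $2n$ in $U$. By
\eqref{deg} and \eqref{mult}, the coefficient of $U^{2n}$ in $\hat k_j$
is $\sigma_n(2\tau)^{n(1-1/m)}\hat k_0$, where
\[
\sum_{n\ge0}\sigma_nt^n=\frac{E_1(0)}{E_1(t)},\qquad
E_1(t)=\int_0^\infty e^{-p^m-tp}\,dp
=\frac1m\sum_{n\ge0}\Gamma\Bigl(\frac{n+1}m\Bigr)\frac{(-t)^n}{n!}.
\]
So the coefficient of $U^{2n}$ in $k_j^{(l)}(iY)$ has modulus
\[
c\,|\sigma_n|\int_0^\infty(2\tau)^{n(1-1/m)}\tau^{2l+1+1/m}e^{-2Y\tau}d\tau
\ge c^n|\sigma_n|\,(2l)!\,n^{n(1-1/m)} .
\]
By Chebyshev's bound for the leading coefficient of a polynomial,
\eqref{cauchy} forces $|\sigma_n|^{1/n}\to0$. Then $E_1$ has no zeros.
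It is entire of finite order, so it is the exponential of a polynomial.
This is impossible, since $E_1(t)\sim1/t$ as $t\to+\infty$. \qed

\section{The Szeg\H{o} kernel}

Identify $\partial\Omega_F$ with $\C\times\R$ and give it Lebesgue
measure. Let $S(z,y)$ be the restriction to the diagonal of the
reproducing kernel of the corresponding Hardy space.

\begin{thm}
Theorems \ref{T2} and \ref{T3} and the direct part of Theorem \ref{T1}
hold for $S$, with the exponent $4m+2$ replaced by $2m+2$, the pole
order $3$ by $2$, and the constant $8\pi^2$ by $16\pi^2$.
\end{thm}

\begin{proof}
In place of \eqref{rep} we have (see \cite{has})
\[
S(z,y)=\frac1{4\pi}\int_0^\infty e^{-\lambda y}B[\lambda F](z)\,d\lambda .
\]
Sections 4 and 5 and Propositions \ref{P3} and \ref{P4} concern only
the kernels $B$. In Section 6 and \S7.1, omit one factor $\lambda$ from
each integral, and replace $4m+2$ by $2m+2$ in $\cS_R$ and $e(\nu)$.
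The arguments are otherwise unchanged.
\end{proof}

\end{document}
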